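\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Horn's problem and saturation in affine type $\mathsf A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible modules occur in a tensor product of any number of integrable highest weight modules of $\asl_n$. The answer is given by Horn's inequalities, written for periodic weights. Saturation holds without dilation, apart from one explicit family of exceptions.
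\end{abstract}

\maketitle

Maffei \cite{Ma} identified the quiver varieties of a linear graph with Slodowy varieties, so their geometry is that of nilpotent matrices and flags. Quiver varieties also describe tensor products \cite{Mal,Na}. For a linear graph, the question of which components occur is Horn's problem, solved by Klyachko \cite{Kl} and by Knutson and Tao \cite{KT}. Theorem \ref{main} below solves it for a cycle, that is, for $\asl_n$.

For $n=2$ and two factors the answer is due to Brown and Kumar \cite{BK}, after Kac and Wakimoto \cite{KW}. The closest general result is Ressayre's \cite{Re}. For two factors he describes the tensor cone by inequalities indexed by the Schubert calculus of affine flag varieties. In type $\mathsf A$ he obtains saturation after a dilation by any $d\geq2$, or after a shift by $-d\delta$ with $d\geq 2$. Here the inequalities are indexed by ordinary Littlewood--Richardson coefficients, so Horn's recursion produces them. The number of factors is arbitrary, and all the failures of saturation are found.

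From \cite{Re} we take the idea of moving along $\delta$ to the boundary of the cone, where the problem has finite type; we do not use the theorems of that paper. Our use of subspaces of maximal degree follows Belkale \cite{Be1}. Our periodic hives come from the overlay of honeycombs of \cite{KT}, in the convolution form of Danilov and Koshevoy \cite{DK}. For recent work on affine tensor products see \cite{GJ} and \cite{LP}; I have not been able to compare the results of the latter with those below.

\section{Horn's problem for the cyclic quiver}

\subsection{The cyclic quiver}

Fix $n\geq2$. Let $\alpha_i$ and $\Lambda_i$, for $i\in\Z/n$, be the simple roots and fundamental weights of $\asl_n$. Put $\delta=\sum\alpha_i$ and $\rho=\sum\Lambda_i$. The \emph{labels} of a weight $\lambda$ are $\lambda_i=\la\lambda,\alpha_i^\vee\ra$, and their sum is its \emph{level}. For $\lambda$ dominant integral, $L(\lambda)$ is the irreducible module of highest weight $\lambda$. An element of the root lattice is written $\beta=\sum\beta_i\alpha_i$. We regard $\lambda_i$ and $\beta_i$ as $n$-periodic functions of $i\in\Z$.

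\begin{dfn}
A \emph{datum} is a sequence $(\lambda^0;\lambda^1,\dots,\lambda^s)$ of dominant integral weights of positive levels $\ell_0,\dots,\ell_s$, with $s\geq2$, such that
$$\beta=\lambda^1+\dots+\lambda^s-\lambda^0$$
is in the root lattice. The datum \emph{occurs} if $L(\lambda^0)\subset L(\lambda^1)\otimes\dots\otimes L(\lambda^s)$. It is \emph{exceptional} if $\beta=\delta$ and, for a single $i$, we have $\lambda^p\in\ell_p\Lambda_i+\C\delta$ for all $p$.
\end{dfn}

For every datum we have $\ell_0=\ell_1+\dots+\ell_s$ and
\begin{equation}\label{labels}
\lambda^0_i=\sum_{p\geq1}\lambda^p_i-2\beta_i+\beta_{i-1}+\beta_{i+1}.
\end{equation}
Occurrence depends only on the labels and on $\beta$.

A \emph{module} is a finite dimensional $\Z/n$-graded complex vector space $V$ with commuting nilpotent operators $x$ and $y$ of degrees $1$ and $-1$. Its top is $V/(xV+yV)$ and its socle is $\ker x\cap\ker y$. The modules on a fixed $V$ form Lusztig's nilpotent variety of the cyclic quiver. The points of Nakajima's Lagrangian subvarieties are such modules together with a system of generators.

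\begin{dfn}
A \emph{multisegment} assigns a multiplicity $m[i,j]\in\Z_{\geq0}$ to each interval $[i,j]$ of $\Z$, $i\leq j$. We require $m[i+n,j+n]=m[i,j]$, and $m[i,j]=0$ when the length $j-i+1$ is large. Its \emph{dimension} is $\beta$, where $\beta_k=\sum_{i\leq k\leq j}m[i,j]$. It is \emph{aperiodic} if, for every length, some interval of that length has multiplicity zero.

Let $P_L(k)$ and $Q_L(k)$ be the numbers of segments of length at least $L$ which begin, respectively end, at $k$. We call $m$ \emph{$(\lambda,\mu)$-admissible} if
\begin{equation}\label{adm}
P_L(k)-P_L(k+1)\leq\lambda_k,\qquad Q_L(k)-Q_L(k-1)\leq\mu_k
\end{equation}
for all $k\in\Z$ and $L\geq1$.
\end{dfn}

The next proposition collects known results; see \cite{LTV,JL} for its combinatorial form.

\begin{prp}\label{rule}
For dominant integral $\lambda,\mu$ the following are equivalent:
\begin{enumerate}
\item $\lambda+\mu-\beta$ is dominant and $L(\lambda+\mu-\beta)\subset L(\lambda)\otimes L(\mu)$;
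\item there is a module of dimension $\beta$ whose top and socle have dimension at most $\lambda_k$ and $\mu_k$ in each degree $k$;
\item there is an aperiodic $(\lambda,\mu)$-admissible multisegment of dimension $\beta$.
\end{enumerate}
\end{prp}

\begin{proof}
By \cite{Ka}, the highest weight elements of $B(\lambda)\otimes B(\mu)$ of weight $\lambda+\mu-\beta$ correspond to the $b\in B(\infty)$ of weight $-\beta$ with $\varepsilon_k(b)\leq\lambda_k$ and $\varepsilon_k^*(b)\leq\mu_k$. By \cite{KS}, $B(\infty)$ is the set of components of the nilpotent varieties, and $\varepsilon_k,\varepsilon^*_k$ are the generic dimensions of top and socle in degree $k$. These dimensions are upper semicontinuous, so (1) and (2) are equivalent.

By \cite[\S15]{Lu}, a generic point of a component is obtained as follows. The Jordan blocks of $x$ form an aperiodic multisegment, and $y$ is a generic operator of degree $-1$ commuting with $x$. Every aperiodic multisegment gives a component.

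The top in degree $k$ is the cokernel of $y:(V/xV)_{k+1}\to(V/xV)_k$. The only constraint on this matrix is that an entry from a block of length $L'$ to a block of length $L$ vanishes when $L'<L$. By K\"onig's theorem the generic cokernel has dimension $\max_L(P_L(k)-P_L(k+1))$. The socle is computed dually.
\end{proof}

\subsection{Hives and Horn's inequalities}

For a partition $\pi$, an integer $j$ and a sequence $(\lambda_i)$, put
$$X_j(\pi)=\{j-r+1+\pi_r:r\geq1\},\qquad
\la\pi,\lambda\ra_j=\sum_{r\geq1}\sum_{c=1}^{\pi_r}\lambda_{j+c-r}.$$
Every subset of $\Z$ which is bounded above and contains all very negative integers is $X_j(\pi)$ for a unique pair $(j,\pi)$. The partition $\pi$ is an \emph{$n$-core} if and only if $X_j(\pi)\subset X_j(\pi)+n$.

We say that $(j,\pi)$ \emph{fits} in the interval $E=(u,u']$ of $\Z$ if $(-\infty,u]\subset X_j(\pi)\subset(-\infty,u']$. In that case, if $\lambda_i=a_i-a_{i+1}$, then
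\begin{equation}\label{maya}
\sum_{i\in X_j(\pi)\cap E}a_i=\sum_{u<i\leq j}a_i-\la\pi,\lambda\ra_j .
\end{equation}

A \emph{Horn tuple} is a sequence $\boldsymbol\pi=(\pi^0;\pi^1,\dots,\pi^s)$ of partitions such that the Schur function $s_{\pi^0}$ occurs in $s_{\pi^1}\cdots s_{\pi^s}$. Its \emph{multiplicity} is the corresponding coefficient. Note that $|\pi^0|=\sum_{p\geq1}|\pi^p|$.

Let $\HH=\{(i,j)\in\Z^2:i\leq j\}$ and $T[u,u']=\{(i,j):u\leq i\leq j\leq u'\}$. A \emph{hive} on one of these sets is an integer valued function $H$ satisfying
\begin{align}
H(i-1,j)+H(i,j+1)&\geq H(i,j)+H(i-1,j+1),\label{H1}\\
H(i,j)+H(i,j+1)&\geq H(i-1,j)+H(i+1,j+1),\label{H2}\\
H(i-1,j)+H(i,j)&\geq H(i-1,j-1)+H(i,j+1)\label{H3}
\end{align}
whenever the terms are defined. Equivalently, $H$ extends to a concave function which is affine on the unit triangles cut out by the lines where $i$, $j$ or $i-j$ is an integer. The \emph{boundary} $(a,b,c)$ of a hive on $T[u,u']$ consists of the sequences of increments of $H(i,u')$, $H(u,j)$ and $H(i,i)$, indexed by $(u,u']$.

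Write $V(a)$ for the irreducible representation of a general linear group with highest weight $a$, and $|a|$ for the sum of the entries of $a$.

\begin{teo}[Klyachko, Knutson--Tao]\label{classical}
Let $a^0,\dots,a^s$ be weakly decreasing integer sequences indexed by $E=(u,u']$. Then $V(a^0)\subset V(a^1)\otimes\dots\otimes V(a^s)$ if and only if $|a^0|=\sum_{p\geq1}|a^p|$ and
$$\sum_{i\in X_j(\pi^0)\cap E}a^0_i\leq\sum_{p\geq1}\ \sum_{i\in X_j(\pi^p)\cap E}a^p_i$$
for all $j$ and all Horn tuples such that every $(j,\pi^p)$ fits in $E$. For $s=2$ this holds if and only if there is a hive with boundary $(a^1,a^2,a^0)$.
\end{teo}

See \cite{Kl,KT}, \cite{Bu} for hives, and \cite{Fu,Be2} for any number of factors.

\subsection{The theorem}

Given a datum, an integer $j$ and a tuple of partitions $\boldsymbol\pi$, put
$$\sigma_j(\boldsymbol\pi)=\beta_j+\la\pi^0,\lambda^0\ra_j-\sum_{p\geq1}\la\pi^p,\lambda^p\ra_j .$$
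This integer depends only on $j$ modulo $n$.

\begin{teo}\label{main}
For a datum $(\lambda^0;\lambda^1,\dots,\lambda^s)$ the following are equivalent:
\begin{enumerate}
\item $(N\lambda^0;N\lambda^1,\dots,N\lambda^s)$ occurs for some $N\geq1$;
\item $\sigma_j(\boldsymbol\pi)\geq0$ for all $j$ and all Horn tuples $\boldsymbol\pi$;
\item $\sigma_j(\boldsymbol\pi)\geq0$ for all $j$ and all Horn tuples of $n$-cores which have multiplicity one and satisfy $|\pi^0|\leq4n^2\ell_0^2$;
\item the datum occurs or is exceptional.
\end{enumerate}
An exceptional datum does not occur.
\end{teo}

By Proposition \ref{rule}, the case $s=2$ also decides which dimensions are possible for a module with given bounds on its top and socle.

We first check that large partitions are irrelevant.

\begin{lem}\label{growth}
For every datum, $\sigma_j(\boldsymbol\pi)$ has a minimum over all $j$ and all Horn tuples. Every minimizer satisfies $|\pi^0|\leq4n^2\ell_0^2$.
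\end{lem}

\begin{proof}
The lengths of the diagonals of a partition $\pi$ form a unimodal sequence bounded by $\sqrt{|\pi|}$. An alternating sum of a nonnegative unimodal sequence has absolute value at most its largest term. Hence the numbers of boxes with $c-r$ in two given classes modulo $n$ differ by at most $\sqrt{|\pi|}$. Therefore
$$\bigl|\la\pi^p,\lambda^p\ra_j-\ell_p|\pi^p|/n\bigr|\leq\ell_p\sqrt{|\pi^p|}.$$
Since $\ell_0-\ell_p\geq1$ for $p\geq1$, a Horn tuple satisfies
$$\sigma_j(\boldsymbol\pi)\geq\beta_j+|\pi^0|/n-2\ell_0\sqrt{|\pi^0|}.$$
If $|\pi^0|>4n^2\ell_0^2$ this exceeds $\beta_j$, which is the value of $\sigma_j$ on the tuple of empty partitions.
\end{proof}

\section{Construction of the components}

\begin{dfn}
Let $\lambda,\mu$ be dominant integral. Choose $A,B:\Z\to\Z$ with
$$2A(i)-A(i-1)-A(i+1)=\lambda_i,\qquad 2B(j)-B(j-1)-B(j+1)=\mu_j.$$
A \emph{periodic hive of type $(\lambda,\mu,\beta)$} is a function $r:\HH\to\Z_{\geq0}$ such that:
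\begin{enumerate}
\item $r(i+n,j+n)=r(i,j)$ and $r(i,i)=\beta_i$;
\item $r(i,j)$ weakly decreases when the interval $[i,j]$ is enlarged;
\item $H(i,j)=A(i)+B(j)-r(i,j)$ is a hive on $\HH$.
\end{enumerate}
These conditions do not depend on the choice of $A$ and $B$.
\end{dfn}

\begin{lem}\label{convert}
1) If $L(\lambda+\mu-\beta)\subset L(\lambda)\otimes L(\mu)$, there is a periodic hive of type $(\lambda,\mu,\beta)$ which vanishes when $j-i$ is large.

2) If there is a periodic hive of type $(\lambda,\mu,\beta)$, then $L(\lambda+\mu-\beta+d\delta)\subset L(\lambda)\otimes L(\mu)$ for some integer $d\geq0$.
\end{lem}

\begin{proof}
Let $m$ be a multisegment, and let $r(i,j)$ be, up to an additive constant, the number of its segments containing $[i,j]$. With $L=j-i+1$ we have
$$P_L(i)=r(i,j)-r(i-1,j),\qquad Q_L(j)=r(i,j)-r(i,j+1).$$
So for $H=A+B-r$ the left side minus the right side in \eqref{H1}, \eqref{H2}, \eqref{H3} is, respectively,
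$$m[i,j],\qquad\lambda_i-P_L(i)+P_L(i+1),\qquad\mu_j-Q_L(j)+Q_L(j-1).$$
Together with Proposition \ref{rule}, this proves 1).

Conversely, a periodic hive $r$ attains its minimum $d_0\geq0$ on some interval. Every long interval contains a translate of that one by a multiple of $n$, so $r=d_0$ on all long intervals. Define $m[i,j]$ as the difference of the two sides of \eqref{H1}. Then $m$ is a multisegment, and $r(i,j)-d_0$ counts its segments containing $[i,j]$. Hence $m$ is admissible of dimension $\beta-d_0\delta$.

Suppose that all intervals of length $L$ occur in $m$, and remove one copy of each. This lowers the dimension by $L\delta$ and does not change the left sides in \eqref{adm}. After finitely many such steps $m$ is aperiodic, and Proposition \ref{rule} applies.
\end{proof}

\begin{lem}\label{necessity}
If a datum occurs, then $\sigma_j(\boldsymbol\pi)\geq0$ for all $j$ and all Horn tuples.
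\end{lem}

\begin{proof}
Let $s=2$, take $r$ from Lemma \ref{convert}.1, and restrict $H=A+B-r$ to $T[-M,M]$ for large $M$. Let $(a,b,c)$ be the boundary of this hive. Outside a bounded neighbourhood of $\pm M$, the consecutive differences of $a,b,c$ are the labels of $\lambda^1,\lambda^2,\lambda^0$; for $c$ use \eqref{labels}. Moreover
$$\sum_{-M<i\leq j}(a_i+b_i-c_i)=H(j,M)+H(-M,j)-H(-M,M)-H(j,j)=\beta_j .$$
By \eqref{maya}, the inequality of Theorem \ref{classical} now reads $\sigma_j(\boldsymbol\pi)\geq0$.

For $s>2$, choose $\eta$ such that $(\eta;\lambda^1,\dots,\lambda^{s-1})$ and $(\lambda^0;\eta,\lambda^s)$ occur. Choose $\kappa$ such that $(\kappa;\pi^1,\dots,\pi^{s-1})$ and $(\pi^0;\kappa,\pi^s)$ are Horn tuples. The required inequality is the sum of the two given by induction.
\end{proof}

The next lemma shows how to descend along $\delta$.

\begin{lem}\label{descend}
Let $\lambda,\mu$ be dominant integral of positive level, and let $\mathcal B$ be the set of $\beta$ such that $L(\lambda+\mu-\beta)\subset L(\lambda)\otimes L(\mu)$.

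1) If $\beta\in\mathcal B$ and $\beta\neq0$, then $\beta+\delta\in\mathcal B$.

2) If $\lambda_i>0$ and $\mu_j>0$ for some $i\not\equiv j$ modulo $n$, then $\delta\in\mathcal B$.

3) $d\delta\in\mathcal B$ for all $d\geq2$.
\end{lem}

\begin{proof}
Each segment below stands for all its translates by $n\Z$.

1) Let $m\neq0$ be aperiodic and admissible of dimension $\beta$, and let $L$ be the greatest length of its segments. By aperiodicity there are $[i,j]$ of length $L$ and $0\leq e\leq n-2$ such that
$$m[i+k,j+k]>0\quad(0\leq k\leq e),\qquad m[i-1,j-1]=m[i+e+1,j+e+1]=0.$$
Then \eqref{adm} gives $\lambda_{i+e}\geq1$ and $\mu_j\geq1$. For $0\leq k<e$, replace one copy of $[i+k,j+k]$ by $[i+k,j+k+1]$. Also replace one copy of $[i+e,j+e]$ by $[i+e,j+n]$. The points added are $j+1,\dots,j+n$, so the dimension grows by $\delta$.

The new segments have the same beginnings and ends, modulo $n$, as the old ones. So $P_{L'}$ and $Q_{L'}$ are unchanged for $L'\leq L$. For $L'=L+1$ they are the indicator functions of $[i,i+e]+n\Z$ and $[j,j+e]+n\Z$. For larger $L'$ they are the indicator functions of $i+e+n\Z$ and $j+n\Z$, or zero. Thus \eqref{adm} still holds. The new multisegment is aperiodic, because it has fewer than $n$ classes of segments longer than $L$.

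2) We may assume $i<j<i+n$. Take the segment $[i,j]$ and the segments $[k,k]$ with $j<k<i+n$. Then $P_1$ and $Q_1$ are the indicator functions of $[j+1,i+n]+n\Z$ and $[j,i+n-1]+n\Z$. For $L\geq2$ only $[i,j]$ contributes. So this multisegment is admissible; it is aperiodic and has dimension $\delta$.

3) By 1) and 2) it suffices to treat $d=2$ when $\lambda_i,\mu_i>0$ for some $i$. Take $[i,i+n]$ and the segments $[k,k]$ with $i<k<i+n$. Here $P_1=Q_1=1$, and for $L\geq2$ only $[i,i+n]$ contributes. This multisegment is admissible and aperiodic, of dimension $2\delta$.
\end{proof}

We now produce periodic hives from hives of size $n$. The \emph{convolution} of two functions $h,h'$ on lattice triangles is $P\mapsto\max_{Q+Q'=P}\,(h(Q)+h'(Q'))$, where $Q$ and $Q'$ are lattice points.

\begin{lem}[\cite{KT,DK}]\label{convolution}
The convolution of two hives is a hive.
\end{lem}

\begin{proof}
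Extend $h$ and $h'$ to concave functions and form their convolution $g$ over real points. It is concave. After subtracting a linear function from all three, the set where $g$ is maximal is $C+C'$, where $C$ and $C'$ are the corresponding sets for $h$ and $h'$.

The polygons $C$, $C'$ and $C+C'$ are defined by integer bounds on $i$, $j$ and $i-j$. Hence $g$ is affine on unit triangles. If $P\in C+C'$ is a lattice point, then $C\cap(P-C')$ is a nonempty polygon of the same kind, and its vertices are lattice points. So $g$ agrees with the lattice convolution on $\Z^2$.
\end{proof}

Let $y\in\Z^n$ be weakly decreasing and let $\ell$ be a positive integer. Consider the family of numbers $y_e-k\ell$, for $1\leq e\leq n$ and $k\in\Z$. Define
$$\Phi_{y,\ell}(i)=\max\Bigl(\sum_{D^+}(y_e-k\ell)-\sum_{D^-}(y_e-k\ell)\Bigr).$$
Here $D^+$ and $D^-$ are finite sets of indices $(e,k)$, with $k\geq0$ and $k<0$ respectively, such that $|D^+|-|D^-|=i$. The increments of $\Phi_{y,\ell}$ are the members of the family in decreasing order. Shifting $k$ by one gives
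\begin{equation}\label{shift}
\Phi_{y,\ell}(i+n)=\Phi_{y,\ell}(i)-\ell i+|y|.
\end{equation}
So the numbers $2\Phi_{y,\ell}(i)-\Phi_{y,\ell}(i-1)-\Phi_{y,\ell}(i+1)$ are the labels of a dominant weight of level $\ell$. We denote it by $[y,\ell]$; it is defined modulo $\delta$.

\begin{prp}\label{overlay}
Suppose that $V(y'')\subset V(y)\otimes V(y')$ for $GL_n$, and let $\ell,\ell'>0$. Then there is a periodic hive of type $([y,\ell],[y',\ell'],\beta)$, where
$$\beta_i=\Phi_{y,\ell}(i)+\Phi_{y',\ell'}(i)-\Phi_{y'',\ell+\ell'}(i).$$
\end{prp}

\begin{proof}
Let $h$ be a hive on $T[0,n]$ with boundary $(y,y',y'')$ and $h(0,0)=0$. For $k\in\Z$ the function $h_k(i,j)=h(i,j)-k(\ell i+\ell'j)$ is a hive with boundary $(y-k\ell,\,y'-k\ell',\,y''-k\ell-k\ell')$. Put $o_k=(n,n)$ for $k<0$ and $o_k=(0,0)$ for $k\geq0$. For $P\in\HH$ define
$$H(P)=\max\sum_{k\in\Z}\bigl(h_k(P_k)-h_k(o_k)\bigr).$$
The maximum is over all $P_k\in T[0,n]$ such that $P_k=o_k$ for almost all $k$ and $\sum(P_k-o_k)=P$. A term with $P_k\neq o_k$ is at most $C-|k|$, where $C$ depends only on $h$. So the maximum exists.

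Let $H_N$ be the same maximum with $P_k=o_k$ outside $-N\leq k<N$. By Lemma \ref{convolution} it is a hive on $T[-Nn,Nn]$. For fixed $P$ and large $N$ we have $H_N(P)=H(P)$, so $H$ is a hive on $\HH$. Put
$$r(i,j)=\Phi_{y,\ell}(i)+\Phi_{y',\ell'}(j)-H(i,j).$$

If $P$ is on the diagonal, so are all the $P_k$. Hence $H(i,i)=\Phi_{y'',\ell+\ell'}(i)$ and $r(i,i)=\beta_i$. Replacing $(P_k)$ by $(P_{k-1})$ gives
$$H(i+n,j+n)=H(i,j)-\ell i-\ell'j+|y|+|y'|,$$
so $r$ is periodic by \eqref{shift}.

It remains to see that $r$ is nonnegative and monotone. A point on a side of $T[-Nn,Nn]$ decomposes only into points on the corresponding sides of $T[0,n]$. Put $C_N=\sum_{-N\leq k<0}(|y|-kn\ell)$. For fixed $i,j$ and large $N$ we obtain
\begin{align*}
H_N(i,Nn)-H_N(-Nn,Nn)&=\Phi_{y,\ell}(i)+C_N,\\
H_N(-Nn,j)&=\Phi_{y',\ell'}(j)-C_N .
\end{align*}
Therefore
$$r(i,j)=H_N(i,Nn)+H_N(-Nn,j)-H_N(-Nn,Nn)-H_N(i,j).$$
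This is the sum, over all $(i',j')$ with $-Nn<i'\leq i$ and $j\leq j'<Nn$, of the difference of the two sides of \eqref{H1} for $H_N$. All these terms are nonnegative, and both properties follow.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a datum, and let $t$ be the minimum in Lemma \ref{growth}. For $p\geq1$ choose integer sequences $(a^p_i)_{i\in\Z}$ with $a^p_i-a^p_{i+1}=\lambda^p_i$, and put
$$a^0_i=\sum_{p\geq1}a^p_i-\beta_i+\beta_{i-1}.$$
By \eqref{labels} we also have $a^0_i-a^0_{i+1}=\lambda^0_i$. Thus $a^p_{i+n}=a^p_i-\ell_p$ for all $p\geq0$.

\begin{prp}\label{block}
There are an integer $j$ and a Horn tuple $\boldsymbol\kappa$ of $n$-cores, of multiplicity one, with the following properties:
\begin{enumerate}
\item $\sigma_j(\boldsymbol\kappa)=t$;
\item if $Z^p=X_j(\kappa^p)$ and $y^p\in\Z^n$ is the subsequence of $a^p$ indexed by $(Z^p+n)\setminus Z^p$, then $V(y^0)\subset V(y^1)\otimes\dots\otimes V(y^s)$.
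\end{enumerate}
\end{prp}

\begin{proof}
Among the Horn tuples with $\sigma_{j'}(\boldsymbol\pi)=t$ for some $j'$, choose one with $|\pi^0|$ minimal. Put
$$X^p=X_{j'}(\pi^p),\qquad Z^p=\bigcap_{k\geq0}(X^p+kn).$$
Choose $R$ such that $X^p\subset X^p+kn$ for all $k\geq R$ and all $p$. Then $Z^p=\bigcap_{k=0}^R(X^p+kn)$, and $Z^p\subset Z^p+n$. We show that these sets have the required properties. Assume first that all the labels $\lambda^p_i$, $p\geq0$, are positive.

\emph{Positions and degree.} Choose $E=(u,u']$ so large that $(j'+kn,\pi^p)$ fits in $E$ for $0\leq k\leq R+1$ and all $p$. In a space $W$ of dimension $|E|$, take an increasing complete flag $F^0$ and decreasing complete flags $F^1,\dots,F^s$ in general position. Index them so that $\dim F^0_i=i-u$, and $\dim F^p_i=u'-i+1$ for $p\geq1$. For a subspace $S\subset W$ put
\begin{align*}
\pos^0S&=\{i\in E:S\cap F^0_i\neq S\cap F^0_{i-1}\},\\
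\pos^pS&=\{i\in E:S\cap F^p_i\neq S\cap F^p_{i+1}\}\qquad(p\geq1),\\
\deg S&=\sum_{i\in\pos^0S}a^0_i-\sum_{p\geq1}\ \sum_{i\in\pos^pS}a^p_i .
\end{align*}
If $\dim S=j-u$, then $\pos^pS=X_j(\tau^p)\cap E$ for partitions $\tau^p$ such that $(j,\tau^p)$ fits in $E$. We call $\boldsymbol\tau$ the \emph{type} of $S$. By \eqref{maya},
\begin{equation}\label{degree}
\deg S=\beta_u-\sigma_j(\boldsymbol\tau).
\end{equation}

Prescribing $\tau^0$ defines a Schubert cell of dimension $|\tau^0|$. Prescribing $\tau^p$ for $p\geq1$ defines a cell of codimension $|\tau^p|$. Schubert calculus and Kleiman's transversality theorem \cite{Kle} give two facts.
\begin{itemize}
\item[(a)] For any flags, the closed Schubert varieties of a Horn tuple $\boldsymbol\tau$ which fits in $E$ have a common point. Its type $\boldsymbol\upsilon$ satisfies $\upsilon^0\subset\tau^0$, and $\upsilon^p\supset\tau^p$ for $p\geq1$.
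\item[(b)] For general flags, if some subspace has type $\boldsymbol\tau$, then the product of the corresponding Schubert classes is nonzero. Hence $(\upsilon;\tau^1,\dots,\tau^s)$ is a Horn tuple for some $\upsilon\subset\tau^0$.
\end{itemize}

By (b) and \eqref{degree}, every subspace has degree at most $\beta_u-t$. Call $S$ \emph{maximal} if equality holds. Since the labels are positive, the type of a maximal subspace is itself a Horn tuple. By (a), and again by positivity, for each $0\leq k\leq R+1$ there is a maximal subspace $S_k$ with $\pos^pS_k=(X^p+kn)\cap E$ for all $p$.

\emph{Intersections of maximal subspaces.} Summation by parts writes $\deg S$ as a multiple of $\dim S$ plus a linear combination of the numbers $\dim(S\cap F)$. Here $F$ runs over the nonzero proper members of the flags, and the coefficients are labels, hence positive. For any $S,S',F$ we have
$$\dim((S+S')\cap F)+\dim(S\cap S'\cap F)\geq\dim(S\cap F)+\dim(S'\cap F).$$
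If $S$ and $S'$ are maximal, it follows that $S+S'$ and $S\cap S'$ are maximal, and that $(S+S')\cap F=S\cap F+S'\cap F$ for every $F$. Thus $\pos^p(S+S')=\pos^pS\cup\pos^pS'$. Since $\pos^p(S\cap S')$ is contained in $\pos^pS\cap\pos^pS'$, counting elements gives
\begin{equation}\label{cap}
\pos^p(S\cap S')=\pos^pS\cap\pos^pS'.
\end{equation}
In particular, $S\subset S'$ whenever $\pos^0S\subset\pos^0S'$.

Put $U=S_0\cap\dots\cap S_R$ and $U'=S_1\cap\dots\cap S_{R+1}$. They are maximal, and by \eqref{cap} their positions are $Z^p\cap E$ and $(Z^p+n)\cap E$. So $U\subset U'$ and $\dim U'/U=n$. The type $\boldsymbol\kappa$ of $U$ is a Horn tuple of $n$-cores, and $\sigma_j(\boldsymbol\kappa)=t$ for $j=u+\dim U$.

Any common point of the closed Schubert varieties of $\boldsymbol\kappa$ is maximal and has type $\boldsymbol\kappa$, so it equals $U$. The intersection is transverse. Hence $\boldsymbol\kappa$ has multiplicity one.

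\emph{The subquotient.} The flag $F^p$ induces a complete flag on $U'/U$, whose steps are indexed by $(Z^p+n)\setminus Z^p$. If $U\subset S\subset U'$, the position of $S/U$ is $\pos^pS\setminus\pos^pU$. So the degree of $S/U$, computed with the weights $y^p$, is $\deg S-\deg U\leq0$, with equality for $S=U'$.

The case $S=U'$ gives $|y^0|=\sum_{p\geq1}|y^p|$. Fact (a), applied in $U'/U$, gives all the inequalities of Theorem \ref{classical} for $y^0,\dots,y^s$. That theorem now proves (2).

\emph{Arbitrary labels.} Consider the datum $(N\lambda^0+s\rho;N\lambda^1+\rho,\dots,N\lambda^s+\rho)$, whose labels are positive. On Horn tuples its function $\sigma_j$ equals
$$N\sigma_j(\boldsymbol\tau)+(s-1)|\tau^0|.$$
By our choice, $(j',\boldsymbol\pi)$ minimizes this for all large $N$. We apply the argument above with the sequences $Na^0_i-si$ and $Na^p_i-i$. The sets $Z^p$, and hence $j$ and $\boldsymbol\kappa$, do not depend on $N$. Dividing by $N$ and passing to the limit, we obtain $\sigma_j(\boldsymbol\kappa)=t$, together with the equality and the inequalities of Theorem \ref{classical} for $y^0,\dots,y^s$.
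\end{proof}

\begin{cor}\label{top}
The integer $t$ is the largest $d$ for which $(\lambda^0+d\delta;\lambda^1,\dots,\lambda^s)$ occurs.
\end{cor}

\begin{proof}
Adding $d\delta$ to $\lambda^0$ lowers every $\sigma_j$ by $d$. So Lemma \ref{necessity} excludes $d>t$, and it suffices to find some $d\geq t$ for which the datum occurs.

Take $j$, $\boldsymbol\kappa$ and $y^p$ from Proposition \ref{block}. After rotating the Dynkin diagram we may assume $j=0$. The family $y^p_e-k\ell_p$ is the sequence $a^p$, and its members with $k<0$ are those indexed by $Z^p$. Let $A^p$ be the function with increments $a^p$ and $A^p(0)=0$. Then \eqref{maya} gives
$$\Phi_{y^p,\ell_p}(i)=A^p(i)+\la\kappa^p,\lambda^p\ra_0 .$$
Hence $[y^p,\ell_p]\equiv\lambda^p$ modulo $\delta$, and
\begin{equation}\label{total}
\sum_{p\geq1}\Phi_{y^p,\ell_p}(i)-\Phi_{y^0,\ell_0}(i)=\beta_i-\sigma_0(\boldsymbol\kappa)=\beta_i-t .
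\end{equation}

Choose $c^1=y^1,c^2,\dots,c^s=y^0$ such that $V(c^p)\subset V(c^{p-1})\otimes V(y^p)$. Apply Proposition \ref{overlay} and Lemma \ref{convert}.2 to each of these inclusions, with levels $\ell_1+\dots+\ell_{p-1}$ and $\ell_p$. We obtain weights $\eta^1=\lambda^1,\eta^2,\dots,\eta^s$ with
$$\eta^p\equiv[c^p,\ell_1+\dots+\ell_p]\pmod\delta,\qquad L(\eta^p)\subset L(\eta^{p-1})\otimes L(\lambda^p).$$
The root lattice elements given by Proposition \ref{overlay} add up to \eqref{total}, and each use of Lemma \ref{convert}.2 adds a nonnegative multiple of $\delta$ to the weight. So $\eta^s=\lambda^0+d\delta$ with $d\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequalities are homogeneous, so (1) implies (2) by Lemma \ref{necessity}. Clearly (2) implies (3). An exceptional datum satisfies (1) with $N=2$: apply Lemma \ref{descend}.3 to the first two factors and take Cartan components with the others. Thus (4) implies (1).

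Assume (3). By Proposition \ref{block} and Lemma \ref{growth}, the minimum $t$ is attained on one of the tuples in (3), so $t\geq0$. By Corollary \ref{top} there is a chain $L(\eta^p)\subset L(\eta^{p-1})\otimes L(\lambda^p)$ with $\eta^1=\lambda^1$ and $\eta^s=\lambda^0+t\delta$.

If $\beta\neq t\delta$, then $\eta^p\neq\eta^{p-1}+\lambda^p$ for some $p$. Apply Lemma \ref{descend}.1 to that step $t$ times, and subtract $t\delta$ from the later weights. This shows that the datum occurs.

Now let $\beta=t\delta$. For $t=0$ we have the Cartan component, and for $t\geq2$ we use Lemma \ref{descend}.3. If $t=1$ and the datum is not exceptional, there are distinct $p,q\geq1$ and $i\not\equiv j$ with $\lambda^p_i>0$ and $\lambda^q_j>0$. We then apply Lemma \ref{descend}.2 to these two factors. This proves (4).

Finally, consider an exceptional datum; by rotation we may take $i=0$. A highest weight vector of weight $\sum_{p\geq1}\lambda^p-\delta$ would be an $\mathfrak{sl}_n$-invariant in the degree one part of the tensor product. That part is a sum of $s$ copies of the adjoint representation, so it has no invariants.
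\end{proof}

\begin{oss}
For two factors, the gap just below the top of a $\delta$-string appears exactly when the coset Virasoro algebra has lowest weight zero on that string (see \cite{BK} and \cite[Proposition 2.6]{GJ}). Theorem \ref{main} shows that, up to shifts by $\delta$, this happens only for $L((k+l)\Lambda_i)\subset L(k\Lambda_i)\otimes L(l\Lambda_i)$.
\end{oss}

\begin{oss}
The proof depends on the fact that the cycle is covered by a line, and it says nothing about types $\mathsf D$ and $\mathsf E$. Saturation in finite type $\mathsf D$ is the subject of the recent preprint \cite{OA}. I have not been able to obtain the affine analogue of that result, nor saturation in type $\mathsf E$.
\end{oss}

\begin{thebibliography}{LTV}

\bibitem[Be1]{Be1} P. Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio Math. 129 (2001).

\bibitem[Be2]{Be2} P. Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006).

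\bibitem[BK]{BK} M. Brown and S. Kumar, \emph{A study of saturated tensor cone for symmetrizable Kac--Moody algebras}, Math. Ann. 360 (2014).

\bibitem[Bu]{Bu} A. Buch, \emph{The saturation conjecture (after A. Knutson and T. Tao)}, Enseign. Math. 46 (2000).

\bibitem[DK]{DK} V. Danilov and G. Koshevoy, \emph{Discrete convexity and Hermitian matrices}, Proc. Steklov Inst. Math. 241 (2003).

\bibitem[Fu]{Fu} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000).

\bibitem[GJ]{GJ} T. Goertzen and S. Jeralds, \emph{Tensor product embeddings and support containment in affine type}, arXiv:2612.36117.

\bibitem[JL]{JL} N. Jacon and C. Lecouvey, \emph{Kashiwara and Zelevinsky involutions in affine type $A$}, Pacific J. Math. 243 (2009).

\bibitem[KW]{KW} V. Kac and M. Wakimoto, \emph{Modular and conformal invariance constraints in representation theory of affine algebras}, Adv. Math. 70 (1988).

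\bibitem[Ka]{Ka} M. Kashiwara, \emph{On crystal bases}, CMS Conf. Proc. 16 (1995).

\bibitem[KS]{KS} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997).

\bibitem[Kle]{Kle} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[Kl]{Kl} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998).

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999).

\bibitem[LP]{LP} \emph{Tensor product multiplicity for affine Lie algebras via Laurent phenomenon algebras}, arXiv:2612.40444.

\bibitem[LTV]{LTV} B. Leclerc, J.-Y. Thibon and E. Vasserot, \emph{Zelevinsky's involution at roots of unity}, J. Reine Angew. Math. 513 (1999).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

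\bibitem[Ma]{Ma} A. Maffei, \emph{Quiver varieties of type A}, Comment. Math. Helv. 80 (2005).

\bibitem[Mal]{Mal} A. Malkin, \emph{Tensor product varieties and crystals: the ADE case}, Duke Math. J. 116 (2003).

\bibitem[Na]{Na} H. Nakajima, \emph{Quiver varieties and tensor products}, Invent. Math. 146 (2001).

\bibitem[OA]{OA} OpenAI, \emph{Tensor saturation for even spin groups}, preprint (2026), github.com/openai/math.

\bibitem[Re]{Re} N. Ressayre, \emph{On the tensor semigroup of affine Kac--Moody Lie algebras}, J. Amer. Math. Soc. 35 (2022).

\end{thebibliography}

\end{document}
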